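\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{A dichotomy for connectivity of matrix-weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An array of identical LTI systems is observable from its relative outputs exactly when a certain matrix-weighted graph is connected. It is determined here, for every finite catalog of weights, whether this connectivity can be read from paths and cuts. Only two things can happen. Either connectivity is equivalent to the connectivity of finitely many ordinary graphs, or every homogeneous linear system with integer coefficients can be encoded, with linear overhead, in a graph over the catalog that passes every cut test. An exact criterion separating the two cases is given. The quantitative problem is governed by an invariant $\delta$ of the catalog, called its depth. It is shown that a Cheeger inequality holds if and only if $\delta$ is finite, and that its optimal exponent is then exactly $2\delta$. Pairwise connectivity obeys a dichotomy of its own, in which paths suffice if and only if $\delta=1$. As an application, structural observability of arrays is proved to be at least as hard as identity testing for symbolic determinants.
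\end{abstract}

\section{Introduction}

The connectivity of an ordinary graph can be described by paths, by cuts, or by the second eigenvalue of the Laplacian, and Cheeger's inequality makes the last two descriptions agree quantitatively. For graphs whose edges carry positive semidefinite matrices only the spectral description is known to survive. Such graphs arise from arrays
\begin{equation}\label{eqn:array}
\dot x_i=Ax_i,\qquad y_{ij}=C_{ij}(x_i-x_j),\qquad i,j=1,\ldots,q.
\end{equation}
Tuna \cite{tuna18} called an array observable when vanishing outputs force $x_1(t)\equiv\cdots\equiv x_q(t)$, and proved that this is equivalent to the connectivity, in the spectral sense, of a matrix-weighted graph. He also pointed out that paths and trees do not characterize that connectivity in general. Whether they do depends on the sensors at hand, as two small examples show.

{\em Two sensors.} Let $A=0$ and $x_i\in\Real^2$. Suppose each edge measures either the first or the second coordinate of $x_i-x_j$. The array is observable if and only if the edges of each kind form a connected graph.

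{\em Three sensors.} Allow also edges that measure the sum of the two coordinates. Place three agents at $(0,0)$, $(1,0)$, $(0,1)$. On each side of this triangle one of the three sensors reads zero, and the resulting array is not observable. Yet every cut is crossed by two independent sensors, so no cut reveals the failure.

Graph-theoretic conditions for connectivity have been sought mainly in the study of matrix-weighted consensus \cite{tuna16,trinh18,trinh25}. Positive definite spanning trees and the merging of clusters along paths give sufficient conditions \cite{trinh18}. Ordinary graphs decide observability when each eigenvalue of $A$ has a single eigenvector \cite{tuna18}. For rank-one weights chosen generically and independently on each edge there is a tree-packing criterion \cite{tay84}, which does not apply when sensors are repeated. On the negative side, Hansen \cite{hansen21} proved the easy half of a Cheeger inequality for matrix-weighted graphs and showed that the other half fails in general. (The Cheeger inequality of \cite{bss13} concerns a different object, the connection Laplacian.) Kyng and Zhang \cite{kyng20}, building on \cite{itai78}, showed that Laplacian systems formed from three particular planar weights are as hard to solve as general linear systems. To our knowledge the boundary between the positive and the negative results has not been located.

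In the first half of this paper we locate it for connectivity. We fix an arbitrary finite catalog of weights and prove a dichotomy in the spirit of Schaefer's theorem on satisfiability \cite{schaefer78}. Either cuts decide the connectivity of all graphs over the catalog, or these graphs simulate arbitrary linear systems (Theorem~\ref{thm:dichotomy}). There is no intermediate class calling for a subtler combinatorial test. We then attach to the catalog a number $\delta\in\{1,\ldots,n\}\cup\{\infty\}$, computed from sums and intersections of null spaces. For finite $\delta$ we prove the Cheeger inequality
\[
h^{2\delta}\ \lesssim\ \lambda_{n+1}\ \le\ 2h,
\]
and we show for every catalog that the exponent cannot be lowered. For infinite $\delta$ no such inequality exists (Theorem~\ref{thm:cheeger}).

In the second half we turn to pairs of vertices. If $\delta=1$, the smallest eigenvalue of the matrix-valued effective conductance is comparable to a minimum of ordinary effective conductances. In every other case pairwise connectivity simulates arbitrary linear systems (Theorem~\ref{thm:pair}). This accounts for a counterexample in \cite{tuna18}, whose catalog turns out to have depth two. We end with arrays specified only by zero patterns (Theorem~\ref{thm:struct}).

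Two ingredients are borrowed. Doing arithmetic with linkages goes back to von Staudt and Kempe, and the reduction of linear systems to midpoint equations is used in \cite{itai78,kyng20}. The new point on that side is that any smallest graph fooling the cut test already yields a midpoint gadget.

\section{Preliminaries and notation}

A {\em catalog} is a list $\W=(W_1,\ldots,W_r)$ of Hermitian positive semidefinite $n\times n$ matrices. We call the indices $c=1,\ldots,r$ {\em colors} and put $U_c=\nul W_c$. We assume $\bigcap_cU_c=\{0\}$, since otherwise no two vertices are ever connected. We write $X\lesssim Y$ if $X\le\kappa Y$ for a constant $\kappa$ depending only on $\W$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

A {\em graph over} $\W$ has vertices $1,\ldots,q$ and multiplicities $a^c_{ij}=a^c_{ji}\ge0$ with $a^c_{ii}=0$. There is an edge of color $c$ between $i$ and $j$ if $a^c_{ij}>0$. The graph is {\em plain} if all multiplicities are $0$ or $1$, and {\em normalized} if $\sum_{j,c}a^c_{ij}\le1$ for each $i$. Its weights are $G_{ij}=\sum_ca^c_{ij}W_c$ and its Laplacian $L$ is given by
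\[
\xi^*L\xi=\sum_{i<j}(x_i-x_j)^*G_{ij}(x_i-x_j),\qquad \xi=(x_1,\ldots,x_q)\in(\Complex^n)^q.
\]
We call the null vectors of $L$ {\em motions}. Thus $\xi$ is a motion if and only if $x_i-x_j\in U_c$ along every edge of color $c$. The graph is {\em connected} if all motions are constant, that is, if the $(n+1)$st smallest eigenvalue $\lambda_{n+1}$ of $L$ is positive. It is {\em $(k,\ell)$-connected} if every motion has $x_k=x_\ell$. The {\em effective conductance} $\Gamma_{k\ell}$ of \cite{tuna18} is the Hermitian matrix satisfying
\begin{equation}\label{eqn:dirichlet}
v^*\Gamma_{k\ell}v=\min\{\xi^*L\xi:\ x_k-x_\ell=v\}.
\end{equation}

For an array \eqref{eqn:array} built from sensors $C_1,\ldots,C_r$ we take $W_c=\int_0^1e^{A^*t}C_c^*C_ce^{At}dt$. Then $U_c$ is the unobservable subspace of $[C_c,A]$, and $\xi(0)^*L\xi(0)$ is the output energy on $[0,1]$. Observability is connectivity, $(k,\ell)$-observability is $(k,\ell)$-connectivity \cite{tuna18}, and $\lambda_{n+1}$ measures the margin of observability.

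For $v\ne0$ let $\sigma(v)=\{c:v\notin U_c\}$. Let $\Sigma$ be the family of these sets, all of which are nonempty.

\begin{definition}
For $\sigma\in\Sigma$, the {\em shadow} $\Gamma^\sigma$ of a graph $\Gamma$ is the ordinary graph with weights $a^\sigma_{ij}=\sum_{c\in\sigma}a^c_{ij}$.
\end{definition}

If $S$ is a component of $\Gamma^{\sigma(v)}$, then the vector equal to $v$ on $S$ and to zero elsewhere is a motion. So a connected graph has connected shadows, and in a $(k,\ell)$-connected graph every shadow joins $k$ to $\ell$.

For a vertex set $S$ let $G(S)=\sum_{i\in S,\,j\notin S}G_{ij}$, and define $a^c(S)$ and $a^\sigma(S)$ likewise. The {\em Cheeger constants} are
\[
h=\min_{0<|S|\le q/2}\frac{\lambda_{\min}(G(S))}{|S|},\qquad
h^\sigma=\min_{0<|S|\le q/2}\frac{a^\sigma(S)}{|S|}.
\]

\begin{definition}
Let $F_0=\Complex^n$ and
\[
F_{s+1}=\bigcap_{\sigma\in\Sigma}\ \sum_{c\in\sigma}(U_c\cap F_s).
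\]
The {\em depth} $\delta$ of $\W$ is the least $s$ with $F_s=\{0\}$, or $\infty$ if there is none.
\end{definition}

The subspaces $F_s$ decrease and become constant as soon as two consecutive ones agree. Hence a finite depth is at most $n$. Only the inclusion-minimal members of $\Sigma$ matter in this definition and in the next.

\begin{definition}
An additive subgroup $\Lambda\subset\Complex^n$ is {\em stable} if it is finitely generated and $\Lambda=\sum_{c\in\sigma}(U_c\cap\Lambda)$ for every $\sigma\in\Sigma$.
\end{definition}

By induction a stable subgroup lies in every $F_s$. We now collect four lemmas. The first shows that the shadows are all connected exactly when every cut has positive definite weight.

\begin{lemma}\label{lem:cut}
We have $\lambda_{\min}(G(S))\asymp\min_\sigma a^\sigma(S)$. In particular $h\asymp\min_\sigma h^\sigma$.
\end{lemma}

\begin{proof}
For a unit vector $v$ we have $v^*G(S)v\lesssim a^{\sigma(v)}(S)$, which gives one direction. For the other, let $\theta=\min_\sigma a^\sigma(S)$ and $H=\{c:a^c(S)\ge\theta/r\}$. The set $H$ meets every $\sigma(v)$, so $\sum_{c\in H}W_c$ is positive definite. Now use $G(S)\ge(\theta/r)\sum_{c\in H}W_c$ and the fact that there are finitely many possible $H$.
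\end{proof}

\begin{lemma}\label{lem:descent}
Let $Q_{\sigma,s}$ be the orthogonal projection whose null space is $\sum_{c\in\sigma}(U_c\cap F_s)$. For $c\in\sigma$ and $y\in\Complex^n$,
\[
\|Q_{\sigma,s}y\|^2\lesssim y^*W_cy+\dist(y,F_s)^2,\qquad
\dist(y,F_{s+1})^2\lesssim\sum_{\sigma\in\Sigma}\|Q_{\sigma,s}y\|^2.
\]
\end{lemma}

\begin{proof}
In each inequality both sides are positive semidefinite forms, and the left one vanishes wherever the right one does. Only finitely many forms occur.
\end{proof}

Call a plain graph $\Gamma_0$ with at least three vertices a {\em linkage} if the subspace
\[
P=\{x_2-x_1:\ \xi\text{ a motion of }\Gamma_0\}
\]
is nonzero and every motion with $x_3\in\{x_1,x_2\}$ has $x_1=x_2$. The linkage is {\em tight} if, in addition, every motion with $x_1=x_2$ is constant. The {\em size} $|M|$ of an integer matrix is its number of columns plus the total number of binary digits in its nonzero entries.

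\begin{lemma}\label{lem:encode}
Fix a linkage $\Gamma_0$. From any integer matrix $M$ with $N$ columns one can build, in linear time, a plain graph $\Gamma_M$ with $O(|M|)$ vertices and edges, having vertices $o,p_1,\ldots,p_N$ with the following properties.
\begin{enumerate}
\item The tuples $z_j=x_{p_j}-x_o$ that come from motions of $\Gamma_M$ are exactly the $z\in P^N$ with $\sum_jM_{ij}z_j=0$ for all $i$.
\item If $\Gamma_0$ is tight, then $z$ and $x_o$ determine the motion.
\item If all shadows of $\Gamma_0$ are connected, so are those of $\Gamma_M$. If they all join $1$ to $2$, then those of $\Gamma_M$ join $o$ to each $p_j$.
\item For the system $z_1=0$, $z_{j+1}=2z_j$ $(j<N)$, there is a vector $\xi$ with $\xi^*L\xi\lesssim1$ and $\|x_{p_N}-x_o\|=2^{N-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Midpoints.} For a motion $\xi$ of $\Gamma_0$ write $\alpha(\xi)=x_2-x_1$ and $\beta(\xi)=x_3-x_2$. By assumption $\alpha$ vanishes whenever $\beta$ or $\alpha+\beta$ does. Take five vertices $t_0,t_1,t_2,y,y'$ and attach three copies of $\Gamma_0$, otherwise disjoint, by sending the vertices $(1,2,3)$ to
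\[
(t_0,t_1,y),\qquad(y',y,t_1),\qquad(t_1,t_2,y').
\]
Let a motion restrict to $\xi_1,\xi_2,\xi_3$ on the copies. The first two copies share $t_1$ and $y$, so $\beta(\xi_1+\xi_2)=0$. The last two share $t_1$ and $y'$, so $(\alpha+\beta)(\xi_2+\xi_3)=0$. Hence $\alpha(\xi_1)=-\alpha(\xi_2)=\alpha(\xi_3)$, that is,
\begin{equation}\label{eqn:mid}
x_{t_1}-x_{t_0}=x_{t_2}-x_{t_1}\in P.
\end{equation}
Conversely, given values satisfying \eqref{eqn:mid}, choose $\xi$ with $\alpha(\xi)=x_{t_1}-x_{t_0}$. Translates of $\xi,-\xi,\xi$ then fit together into a motion. If $\Gamma_0$ is tight, the extension is unique: the terminal values determine the first and third copies, and these determine the second.

{\em Equations.} Attach a copy of $\Gamma_0$ to each pair $(o,p_j)$, sending $(1,2)$ to $(o,p_j)$. This imposes just $z_j\in P$. Say that a vertex $p$ {\em holds} the value $x_p-x_o$. A midpoint gadget with terminals $(o,p,p')$, where $p'$ is new, makes $p'$ hold twice the value of $p$. A gadget with terminals $(p,p'',p')$, where $p''$ is new, makes $p''$ hold the mean of the values of $p$ and $p'$. So we can double and add values in $P$ without restricting them.

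In each equation move the negative terms to the right. Compute both sides by doubling and adding, an empty side being held by $o$. Then join the two resulting vertices by edges of all $r$ colors, which forces their values to agree. This uses $O(|M|)$ gadgets and proves parts 1 and 2. Part 3 holds because each gadget is attached to earlier vertices, and its terminals are linked through the pairs $(1,2)$ of its copies.

For part 4, omit the edges that impose $z_1=0$ and take a motion with $z_j=2^{j-1}v$, where $v\in P$ is a unit vector. In $\Gamma_M$ it satisfies $\xi^*L\xi\le\sum_cv^*W_cv$.
\end{proof}

The last lemma is a finite-step version of the isoperimetric inequality for the exponential measure \cite{bobkov97}. Let $\pi(z)=2^{-D}e^{-\|z\|_1}$ on $\Real^D$, and let ${\bf e}_1,\ldots,{\bf e}_D$ be the standard basis. For bounded measurable $f$ and $b\in\Real^D$ put
\[
\Delta_f(b)=\frac12\int_{-1}^1\int|f(z+tb)-f(z)|\,\pi(z)\,dz\,dt.
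\]

\begin{lemma}\label{lem:poincare}
There is an absolute constant $\kappa$ such that for all $K\ge1$
\[
\iint|f(z)-f(z')|\,\pi(z)\pi(z')\,dz\,dz'\le\kappa K\sum_{\nu=1}^D\Delta_f({\bf e}_\nu/K).
\]
\end{lemma}

\begin{proof}
Replacing the coordinates of $z$ by those of $z'$ one at a time reduces the claim to $D=1$. Let $\eta=1/(2K)$ and $I_k=[k\eta,(k+1)\eta)$. Let $f_k$ be the Lebesgue mean of $f$ on $I_k$, and put
\[
\rho_k=\frac1\eta\iint_{(I_k\cup I_{k+1})^2}|f(z)-f(z')|\,dz\,dz'.
\]
On $I_k\cup I_{k+1}$ the density $\pi$ is within an absolute factor of $e^{-|k|\eta}$. Therefore $\sum_ke^{-|k|\eta}\rho_k=O(\Delta_f(1/K))$.

Both $\int_{I_k}|f-f_k|$ and $\eta|f_{k+1}-f_k|$ are at most $\rho_k$. Hence $\int_{I_k}|f-f_0|\le2\sum_l\rho_l$, where $l$ runs from $0$ to $k$ inclusive. Multiply by $e^{-|k|\eta}$ and sum over $k$. Each $\rho_l$ receives a coefficient $O(\eta^{-1}e^{-|l|\eta})$, so $\int|f-f_0|\,\pi=O(K\Delta_f(1/K))$. The triangle inequality finishes the proof.
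\end{proof}

\section{Connectivity and cuts}

We call the catalog {\em universal} if, for some fixed $p\ge1$, every integer matrix $M$ can be converted in linear time into a plain graph with $O(|M|)$ edges whose shadows are all connected and whose Laplacian satisfies
\[
\dim\nul L=n+p\dim\nul M.
\]
For such a catalog a connectivity test is also a test for the injectivity of an arbitrary integer matrix. Our first main result says that this is the only obstacle to a description by cuts.

\begin{theorem}\label{thm:dichotomy}
For any catalog $\W$ the following are equivalent.
\begin{enumerate}
\item A graph over $\W$ is connected if and only if all its shadows are connected.
\item The only stable subgroup is $\{0\}$.
\item The catalog is not universal.
\end{enumerate}
These conditions hold whenever $\delta<\infty$. When they fail, there are $\varepsilon>0$ and arbitrarily large connected plain graphs with $\lambda_{n+1}\le e^{-\varepsilon q}$.
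\end{theorem}

\begin{proof}
{\em 1$\implies$2.} Suppose $\Lambda\ne\{0\}$ is stable. Identify it, as an abstract group, with $\Int^D$, and let $|\cdot|$ be the Euclidean norm there. For each $\sigma$ choose a finite symmetric generating set $T_\sigma$ of $\Lambda$ inside $\bigcup_{c\in\sigma}U_c$.

Since $T_\sigma$ spans $\Real^D$, there is $\theta>0$ such that each $z$ has some $t\in T_\sigma$ with $\langle z,t\rangle\le-\theta|z|$. Hence there is $R_0\ge1$ such that, for every $\sigma$, each $z$ with $|z|>R_0$ can be moved strictly closer to $0$ by a step in $T_\sigma$. Choose $R\ge R_0$ so large that, for every $\sigma$, each $z\in\Lambda$ with $|z|\le R_0$ is joined to $0$ by $T_\sigma$-steps within the ball $X=\{z\in\Lambda:|z|\le R\}$.

Form the graph on $X$ having an edge of color $c$ whenever a difference lies in $U_c$. All its shadows are connected. The inclusion $X\subset\Complex^n$ is a nonconstant motion, so 1 fails.

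{\em 2$\implies$1.} Suppose a graph with connected shadows has a nonconstant motion. Let $\Lambda\ne\{0\}$ be generated by the differences $x_i-x_j$. Following a path in $\Gamma^\sigma$ writes each difference as a sum of elements of $U_c\cap\Lambda$ with $c\in\sigma$. So $\Lambda$ is stable.

{\em 1$\implies$3.} If the catalog is universal, the $1\times1$ zero matrix yields a disconnected graph with connected shadows.

{\em 3$\implies$1.} Suppose 1 fails. Among the disconnected graphs with connected shadows choose one, $\Gamma_0$, with the fewest vertices. We may take it plain. It has at least three vertices. Indeed, if it had two and $v=x_1-x_2\ne0$ came from a motion, the shadow of $\sigma(v)$ would have no edge.

Identifying two vertices $i,j$ of $\Gamma_0$ keeps all shadows connected. By minimality the smaller graph is connected. Thus a motion of $\Gamma_0$ with $x_i=x_j$ for even one pair $i\ne j$ is constant. It follows that $\Gamma_0$ is a tight linkage. By parts 1--3 of Lemma~\ref{lem:encode} the catalog is universal, with $p=\dim P$.

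It remains to prove the last two assertions. A stable subgroup lies in every $F_s$, so 2 holds if $\delta<\infty$. If 1 fails, the graph in part 4 of Lemma~\ref{lem:encode} is connected and has $O(N)$ vertices. The vector $\xi$ given there has squared distance at least $4^{N-1}/2$ from the constants. Hence $\lambda_{n+1}\lesssim4^{-N}$.
\end{proof}

Subgroups cannot be replaced by subspaces in condition 2. The boundary between the two cases is arithmetic.

{\em An example.} Take two perpendicular pairs of real lines $(l_1,l_2)$ and $(l_3,l_4)$ in the plane, with angle $\theta\in(0,\pi/2)$ between $l_1$ and $l_3$, and complexify them. In $\Complex^2\oplus\Complex\oplus\Complex$ let
\[
U_c=l_c\oplus\Complex\oplus0\quad(c=1,2),\qquad U_c=l_c\oplus0\oplus\Complex\quad(c=3,4).
\]
The minimal members of $\Sigma$ are $\{1,2\}$ and $\{3,4\}$. We have $F_1=F_2=\Complex^2\oplus0\oplus0$, so $\delta=\infty$ for every $\theta$. A finitely generated subgroup of this plane is stable if and only if it is invariant under the orthogonal projections $E$ and $E'$ onto $l_1$ and $l_3$.

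These projections satisfy $(E-E')^2=(\sin^2\theta)I$. So a nonzero stable subgroup is preserved by multiplication by $\sin^2\theta$, which must then be an algebraic integer. Conversely, if $\sin^2\theta$ is an algebraic integer, the ring generated by $E$ and $E'$ is spanned over $\Int[\sin^2\theta]$ by $I,E,E',EE'$. Applying this ring to a nonzero vector gives a stable subgroup.

Thus the catalog is universal exactly when $\sin^2\theta$ is an algebraic integer. For $\theta=\pi/4$ two graph searches decide connectivity. For $\sin^2\theta=\sqrt2-1$ the problem contains all of integer linear algebra's injectivity tests. Both kinds of angle are dense.

\section{Expansion and depth}

The arithmetic disappears when we ask for a margin of connectivity. The answer then depends on the depth alone.

\begin{theorem}\label{thm:cheeger}
Let $\W$ have depth $\delta$.
\begin{enumerate}
\item If $\delta<\infty$, every normalized graph over $\W$ with $q\ge2$ satisfies
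\[
h^{2\delta}\lesssim\lambda_{n+1}\le2h.
\]
\item If $\delta<\infty$, then for every $K\ge1$ there is a normalized graph with $h\gtrsim1/K$ and $\lambda_{n+1}\lesssim K^{-2\delta}$. Hence the exponent $2\delta$ is optimal.
\item If $\delta=\infty$, there are normalized graphs with $h\gtrsim1$ and $\lambda_{n+1}$ arbitrarily small.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em The inequality.} Take a unit vector $v$, a set $S$ with $0<|S|\le q/2$, and the test vector $x_i=({\bf 1}_S(i)-|S|/q)v$. Its Rayleigh quotient is at most $2v^*G(S)v/|S|$. This gives the upper bound, as in \cite{hansen21}.

For the lower bound we may assume $h>0$. Let $\gamma\le2$ be the least of the second Laplacian eigenvalues of the shadows. The ordinary Cheeger inequality \cite{sinclair89} says that a graph with weighted degrees at most one and Cheeger constant $h^\sigma$ has second eigenvalue at least $(h^\sigma)^2/2$. So $\gamma\gtrsim h^2$ by Lemma~\ref{lem:cut}.

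Let $\sum_ix_i=0$ and put $d_s=\sum_i\dist(x_i,F_s)^2$. The vectors $Q_{\sigma,s}x_i$ also sum to zero. Therefore, by the first inequality of Lemma~\ref{lem:descent} and normalization,
\[
\gamma\sum_i\|Q_{\sigma,s}x_i\|^2\le\sum_{i<j}a^\sigma_{ij}\|Q_{\sigma,s}(x_i-x_j)\|^2\lesssim\xi^*L\xi+d_s.
\]
Summing over $\sigma$ and using the second inequality gives $d_{s+1}\lesssim\gamma^{-1}(\xi^*L\xi+d_s)$. Since $d_0=0$ and $d_\delta=\|\xi\|^2$, we obtain $\|\xi\|^2\lesssim\gamma^{-\delta}\xi^*L\xi$. Hence $\lambda_{n+1}\gtrsim\gamma^\delta\gtrsim h^{2\delta}$.

{\em Moves.} We turn to part 2. The graph will be a discretized random walk on $\Complex^n$, in which the $s$th layer of the filtration is stretched by the factor $K^s$.

Choose an orthonormal basis $u_1,\ldots,u_D$ of $\Complex^n$ over the reals, so that $D=2n$, with each $u_\nu$ in $F_{s(\nu)}\cap F_{s(\nu)+1}^\perp$ for some $s(\nu)\in\{0,\ldots,\delta-1\}$. Define
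\[
\Phi(z)=\sum_\nu K^{s(\nu)}z_\nu u_\nu,\qquad z\in\Real^D.
\]
For each pair $(\nu,\sigma)$ we list some {\em moves} $(c,b)$, where $c\in\sigma$ and $b\in\Real^D$.
\begin{itemize}
\item If $s=s(\nu)\ge1$, write $u_\nu=\sum_{c\in\sigma}w_c$ with $w_c\in U_c\cap F_{s-1}$ independent of $K$. This is possible by the definition of $F_s$. List the moves $(c,\Phi^{-1}(K^{s-1}w_c))$ for $c\in\sigma$.
\item If $s(\nu)=0$, pick any $c\in\sigma$ and list the single move $(c,{\bf e}_\nu/K)$.
\end{itemize}
The total number $R$ of moves does not depend on $K$. Every move satisfies
\begin{equation}\label{eqn:moves}
\|b\|_1\lesssim1,\qquad\|W_c^{1/2}\Phi(b)\|\lesssim1/K.
\end{equation}
Indeed, for a move of the first kind $\Phi^{-1}$ shrinks $F_{s-1}$ by at least the factor $K^{s-1}$, and $\Phi(b)\in U_c$. For a move of the second kind $\|\Phi(b)\|=1/K$. In both cases the vectors $b$ listed for $(\nu,\sigma)$ add up to ${\bf e}_\nu/K$.

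{\em The graph.} For each $b$ define a measure $m_b$ on pairs of points by
\[
\int\phi\,dm_b=\frac12\int_{-1}^1\int\phi(z,z+tb)\min\{\pi(z),\pi(z+tb)\}\,dz\,dt.
\]
It is symmetric, and its marginals are at most $\pi$. Given $\epsilon>0$, partition $\Real^D$ into $q\ge2$ cells $\Omega_i$, each of $\pi$-measure $1/q$. Let $x_i$ be the $\pi$-mean of $\Phi$ on $\Omega_i$, and let $\bar\Phi$ equal $x_i$ on $\Omega_i$. A fine enough product of quantile partitions gives $\|\bar\Phi-\Phi\|_{L^2(\pi)}\le\epsilon$. For $i\ne j$ set
\[
a^c_{ij}=\frac qR\sum_{\text{moves }(c,b)\text{ of color }c}m_b(\Omega_i\times\Omega_j).
\]
This is a normalized graph over $\W$.

{\em Its cuts.} Let $|S|\le q/2$, let $f$ be the indicator of $\bigcup_{i\in S}\Omega_i$, and fix $\sigma$. By \eqref{eqn:moves}, a shift by a bounded number of moves changes $\pi$ by a bounded factor. The triangle inequality therefore gives
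\[
\Delta_f({\bf e}_\nu/K)\lesssim\sum_b\Delta_f(b)\lesssim\sum_b\int|f(z)-f(z')|\,dm_b\lesssim\frac{a^\sigma(S)}q,
\]
where $b$ runs over the moves listed for $(\nu,\sigma)$. The left side of Lemma~\ref{lem:poincare} is at least $|S|/q$. Hence $a^\sigma(S)\gtrsim|S|/K$, and $h\gtrsim1/K$ by Lemma~\ref{lem:cut}.

{\em Its spectrum.} The vector $\xi=(x_1,\ldots,x_q)$ has mean zero. By \eqref{eqn:moves} and the bound on the marginals,
\[
\frac{\xi^*L\xi}q=\frac1{2R}\sum_{(c,b)}\int\|W_c^{1/2}(\bar\Phi(z)-\bar\Phi(z'))\|^2\,dm_b\lesssim K^{-2}+\epsilon^2.
\]
Some $\nu$ has $s(\nu)=\delta-1$, so $\|\Phi\|_{L^2(\pi)}\ge\sqrt2K^{\delta-1}$. With $\epsilon=1/K$ we get $\|\xi\|^2/q=\|\bar\Phi\|^2_{L^2(\pi)}\gtrsim K^{2\delta-2}$. Hence $\lambda_{n+1}\lesssim K^{-2\delta}$.

{\em Infinite depth.} The $F_s$ now settle at a subspace $F\ne\{0\}$ with $F=\sum_{c\in\sigma}(U_c\cap F)$ for all $\sigma$. Repeat the construction with $K=1$, a real orthonormal basis $(u_\nu)$ of $F$, and $\Phi(z)=\sum_\nu z_\nu u_\nu$. Decompose every $u_\nu$ as $\sum_{c\in\sigma}w_c$ with $w_c\in U_c\cap F$, and use the moves $(c,\Phi^{-1}(w_c))$. Again $h\gtrsim1$. This time $W_c\Phi(b)=0$ for every move, so $\lambda_{n+1}\lesssim\epsilon^2$ for all small $\epsilon$.
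\end{proof}

In particular, for finite depth the eigenvalue $\lambda_{n+1}$ of a connected plain graph is at least an inverse polynomial in $q$. This follows on dividing the multiplicities by $rq$, which gives a normalized graph with $h\gtrsim q^{-2}$.

{\em An example.} Every finite depth occurs. For $n=1$ the depth is one, and part 1 is the classical inequality. For $d\ge2$ take a basis $e_1,\ldots,e_d,f_0,f_1$ of $\Complex^{d+2}$ and put $e_{d+1}=0$. For each $s=1,\ldots,d$ take two colors, with null spaces
\[
\spn\{e_s,\ f_{s\bmod2}\},\qquad\spn\{e_s+e_{s+1},\ f_{s\bmod2}\}.
\]
Null spaces belonging to indices of different parity meet only in zero. So the minimal members of $\Sigma$ are the two parity classes. By induction $F_s=\spn\{e_{s+1},\ldots,e_d\}$ for $s\ge1$, and $\delta=d$.

\section{Pairwise connectivity and effective conductance}

For a pair of vertices the dividing line is different and involves no arithmetic. Let $\gamma^\sigma_{k\ell}$ denote the ordinary effective conductance between $k$ and $\ell$ in the shadow $\Gamma^\sigma$.

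\begin{theorem}\label{thm:pair}
Let $\W$ have depth $\delta$.
\begin{enumerate}
\item If $\delta=1$, then for every graph over $\W$ and all $k\ne\ell$,
\[
\lambda_{\min}(\Gamma_{k\ell})\asymp\min_{\sigma\in\Sigma}\gamma^\sigma_{k\ell}.
\]
In particular, the graph is $(k,\ell)$-connected if and only if every shadow contains a path from $k$ to $\ell$.
\item Let $\delta\ge2$, possibly infinite. Any integer matrix $M$ and column index $j$ can be converted in linear time into a plain graph with $O(|M|)$ edges and a pair $(k,\ell)$ joined in every shadow. This graph is $(k,\ell)$-connected if and only if $z_j=0$ for all $z\in\nul M$. Moreover, there are $\varepsilon>0$ and arbitrarily large plain graphs with $0<\lambda_{\min}(\Gamma_{k\ell})\le e^{-\varepsilon q}$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Depth one.} Given $\sigma$, take a unit vector $v$ with $\sigma(v)=\sigma$. Substitute $x_i=f_iv$ in \eqref{eqn:dirichlet}, where $f$ is the energy-minimizing potential in $\Gamma^\sigma$ with $f_k-f_\ell=1$. This gives $v^*\Gamma_{k\ell}v\lesssim\gamma^\sigma_{k\ell}$.

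Conversely, for any $\xi$, the Dirichlet principle in $\Gamma^\sigma$ and Lemma~\ref{lem:descent} with $s=0$ give
\[
\gamma^\sigma_{k\ell}\|Q_{\sigma,0}(x_k-x_\ell)\|^2\le\sum_{i<j}a^\sigma_{ij}\|Q_{\sigma,0}(x_i-x_j)\|^2\lesssim\xi^*L\xi.
\]
Since $F_1=\{0\}$, summing over $\sigma$ yields $(\min_\sigma\gamma^\sigma_{k\ell})\|x_k-x_\ell\|^2\lesssim\xi^*L\xi$.

{\em Greater depth.} Take $0\ne v\in F_1$. For each $\sigma$ write $v=\sum_{c\in\sigma}w_c$ with $w_c\in U_c$. Join the vertices $1$ and $2$ by a new path having one edge of each color $c\in\sigma$. In the union of these paths every shadow joins $1$ to $2$, and the steps $w_c$ define a motion with $x_2-x_1=v$.

Among all plain graphs that are not $(1,2)$-connected although every shadow joins $1$ to $2$, choose $\Gamma_0$ with the fewest vertices. As in Theorem~\ref{thm:dichotomy}, it has a third vertex. Identifying vertex $3$ with $1$ or with $2$ gives a smaller graph whose shadows still join $1$ to $2$. By minimality that graph is $(1,2)$-connected. So $\Gamma_0$ is a linkage, though perhaps not a tight one.

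Parts 1 and 3 of Lemma~\ref{lem:encode} give the conversion, with $(k,\ell)=(p_j,o)$. Part 4, with $j=N$, gives $0<\lambda_{\min}(\Gamma_{k\ell})\lesssim4^{-N}$ on $O(N)$ vertices.
\end{proof}

We now return to arrays. When each eigenvalue of $A$ has a single eigenvector $v$ up to scaling, the {\em eigengraphs} of \cite{tuna18} are the ordinary graphs with weights $\|C_{ij}v\|^2$. They have the same edges as the shadows of the sets $\sigma(v)$.

\begin{corollary}\label{cor:array}
If the minimal and characteristic polynomials of $A$ coincide, every catalog of sensors has depth one. An array is then $(k,\ell)$-observable if and only if all its eigengraphs join $k$ to $\ell$. For any other $A$ there is a universal catalog of three sensors.
\end{corollary}

\begin{proof}
The subspaces $U_c$, their intersections, and $F_1$ are all $A$-invariant. For $v\ne0$ the subspace $\bigcap_{c\notin\sigma(v)}U_c$ is nonzero, so it contains an eigenvector $v'$, and $\sigma(v')\subset\sigma(v)$. Thus only eigenvectors need be considered.

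Let the two polynomials coincide, and let $v$ be an eigenvector. An invariant subspace not containing $v$ lies in the sum of the generalized eigenspaces of the other eigenvalues. Hence $v\notin\sum_{c\in\sigma(v)}U_c$. So $F_1$ contains no eigenvector and is zero, and Theorem~\ref{thm:pair} applies.

Otherwise some eigenvalue has independent eigenvectors $v_1,v_2$. Put $v_3=v_1+v_2$ and choose $C_c$ with $\nul C_c=\spn\{v_c\}$. Each $\sigma\in\Sigma$ omits at most one color, so $\Int v_1+\Int v_2$ is stable.
\end{proof}

{\em An example.} The counterexample in \cite{tuna18} is an array that is not $(2,3)$-observable although its eigengraph is $(2,3)$-connected. Its three sensors have unobservable subspaces
\[
U_1=\spn\{e_1,e_2\},\qquad U_2=\spn\{e_3\},\qquad U_3=\spn\{e_1,e_2-e_3\}
\]
in $\Complex^4$. The minimal members of $\Sigma$ are $\{2\}$ and $\{1,3\}$. Hence $F_1=\spn\{e_3\}$, $F_2=\{0\}$, and $\delta=2$. For every array built from these sensors, observability is decided by two ordinary graphs, and the optimal Cheeger exponent is four. Pairwise observability of the same arrays encodes arbitrary linear systems.

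\section{Structured arrays}

For a single system whose matrices are known only through their zero patterns, observability has a classical graph-theoretic test \cite{lin74}. Call an array {\em structured} if each entry of $A$ and of the $C_{ij}$ is either zero or a free parameter, the matrix $A$ being common to all systems. Call it {\em structurally observable} if it is observable for some values of the parameters. Edmonds' problem \cite{edmonds67} asks, for square integer matrices $M_0,\ldots,M_g$, whether the determinant of $M(\tau)=M_0+\sum_k\tau_kM_k$ is a nonzero polynomial.

\begin{theorem}\label{thm:struct}
Edmonds' problem reduces in polynomial time to deciding whether a structured array is structurally observable.
\end{theorem}

\begin{proof}
Split the state as $(x',x'')\in\Complex^{g+3}\oplus\Complex^{g+1}$. Let $A(x',x'')=(0,Bx')$, where all entries of $B$ are free. For $c=1,\ldots,g+3$, let the sensor of color $c$ read the $c$th coordinate of $x'$ and every coordinate of $x''$, each with a free gain. Sensors on the same pair are stacked.

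Call the parameters {\em regular} if all gains are nonzero, $\nul B$ is a plane, and the $g+3$ coordinate functionals vanish on distinct lines of that plane. Regular parameters form a nonempty Zariski open set. For them these lines are the unobservable subspaces, and in a suitable basis of the plane
\[
\begin{aligned}
U_1&=\spn\{e_1\},&U_2&=\spn\{e_2\},\\
U_3&=\spn\{e_1-e_2\},\qquad&U_{3+k}&=\spn\{e_1-\tau_ke_2\}.
\end{aligned}
\]
Every $\tau$ with distinct entries outside $\{0,1\}$ occurs in this way.

The triangle with color $1$ on $\{1,2\}$, color $2$ on $\{1,3\}$ and color $3$ on $\{2,3\}$ is a tight linkage with $P=U_1$, whatever $\tau$ may be. So we can add values and impose equations as in Lemma~\ref{lem:encode}.

We can also multiply by $\tau_k$. Let $p$ hold $ze_1$. Join a new vertex $y$ to $o$ by color $2$ and to $p$ by color $3+k$. Then $y$ holds $\tau_kze_2$. Join another new vertex to $o$ by color $1$ and to $y$ by color $3$. It holds $\tau_kze_1$.

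Encode the system $M(\tau)z=0$ with these gadgets. For regular parameters the resulting array is observable if and only if $\det M(\tau)\ne0$. Observability is a Zariski open condition, so if it holds for some parameters it holds for some regular ones. The array is therefore structurally observable if and only if $\det M(\tau)$ is a nonzero polynomial.
\end{proof}

An efficient deterministic test for arrays, comparable to that of \cite{lin74}, would thus derandomize identity testing for symbolic determinants. This is a central problem of complexity theory, closely tied to circuit lower bounds \cite{kabanets04}.

\section{Conclusion}

We classified all finite catalogs of matrix weights according to what paths and cuts reveal about the graphs built from them. At depth one, ordinary graphs determine connectivity, pairwise connectivity, and the smallest eigenvalue of the effective conductance up to constants. At finite depth $\delta\ge2$ they still determine connectivity and give a Cheeger inequality with optimal exponent $2\delta$, while pairwise connectivity encodes arbitrary linear systems. At infinite depth no Cheeger inequality exists. There, connectivity is decided by cuts if there is no nonzero stable subgroup, and it encodes arbitrary linear systems otherwise.

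Two questions remain, both at infinite depth. We have given no algorithm that decides whether a nonzero stable subgroup exists. And when none exists, we do not know how small $\lambda_{n+1}$ can be, as a function of $q$, on connected plain graphs.

\end{document}
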